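\documentclass[leqno]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbf{Z}}
\newcommand{\RR}{\mathbf{R}}
\newcommand{\CC}{\mathbf{C}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\FF}{\mathbf{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\LAM}{\mathbf{\Lambda}}
\newcommand{\HH}{\mathfrak{H}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Km}{\operatorname{Km}}
\newcommand{\Ima}{\operatorname{Im}}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tp}{{}^{t}}
\newcommand{\smat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

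\begin{document}

\title{Theta constants, $j$-invariant and Borcherds $\Phi$-function}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawaguchi, Mukai and Yoshikawa expressed $(j(\tau)-j(\tau'))^{12}$ through fifteen
restrictions of the Borcherds $\Phi$-function. We give a short proof of their formula
by showing that each restriction is, up to sign, the square of an explicit bilinear
form in fourth powers of theta constants.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

The modular function $j(\tau)=e^{-2\pi i\tau}+744+\cdots$ on the upper half-plane $\HH$
classifies the elliptic curves $E_\tau=\CC/(\ZZ+\tau\ZZ)$. The difference
$j(\tau)-j(\tau')$ is known for its factorizations: the one of Gross--Zagier \cite{GZ} at
CM points, and the infinite product attached to the monster Lie algebra \cite{B92}.
Kawaguchi--Mukai--Yoshikawa \cite{KMY} found another, whose factors come from Enriques
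surfaces. The aim of this paper is to prove their formula by elementary means.

For very general $(\tau,\tau')$, the Kummer surface $\Km(E_\tau\times E_{\tau'})$ has
transcendental lattice $\KK\cong\UU(2)\oplus\UU(2)$. Mukai \cite{Mukai} and Ohashi
\cite{Ohashi} showed that its fixed-point-free involutions are classified up to conjugacy
by the non-zero elements $\gamma$ of $\KK^\vee/\KK$. We regard $\gamma$ as a $2\times2$
matrix over $\FF_2$ (see Sect.~\ref{sec:Kummer}). The nine matrices of rank one are called
\emph{even}, and the six invertible ones are called \emph{odd}.

The Borcherds $\Phi$-function \cite{B96} is an automorphic form of weight $4$ on the period
domain for Enriques surfaces. Evaluating it at the period of the Enriques quotient
labeled by $\gamma$ gives a holomorphic function $\Phi_\gamma$ on $\HH\times\HH$, well
defined up to sign. The formula in question is the following.

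\begin{theorem}[{\cite[Th.~1.1]{KMY}}]
\label{thm:main}
On the whole of $\HH\times\HH$,
\[
2^{-96}\left(j(\tau)-j(\tau')\right)^{12}
=\frac{\prod_{\gamma\,\mathrm{odd}}\Phi_\gamma(\tau,\tau')^{6}}
{\prod_{\gamma\,\mathrm{even}}\Phi_\gamma(\tau,\tau')^{4}}.
\]
\end{theorem}

The only earlier proof known to us is that of \cite{KMY}. It obtains the formula up to a
constant from an equation of currents, using projective models of the involutions and the
boundary of the Baily--Borel compactification. It takes the denominator from the resultant
formula for $\Phi$ in \cite{KMY18}, and finds the constant by analyzing the infinite
products for $\Phi$ at both cusps.

We need none of these steps, because the fifteen factors can be computed directly. With
Jacobi's theta constants $\theta_2,\theta_3,\theta_4$, put
\[
(x_1,x_2,x_3)=\left(\theta_2(\tau)^4,\ \theta_4(\tau)^4,\ -\theta_3(\tau)^4\right),
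\]
and let $y_1,y_2,y_3$ be the same functions of $\tau'$. Let $\eps_1=\binom10$,
$\eps_2=\binom01$, $\eps_3=\binom11$ be the non-zero vectors of $\FF_2^2$.

\begin{theorem}
\label{thm:explicit}
Let $a,b\in\{1,2,3\}$.
\begin{enumerate}
\item If $\gamma$ is the even element $\eps_a\tp\eps_b$, then $\Phi_\gamma^2=(x_ay_b)^4$.
\item If $a\ne b$ and $\gamma$ is the odd element with first row $\tp\eps_a$ and second row
$\tp\eps_b$, then $\Phi_\gamma^2=(x_1y_a-x_2y_b)^4$.
\end{enumerate}
\end{theorem}

The proof is a count of degrees. By automorphy, $\Phi_\gamma^2$ is a polynomial of bidegree
$(4,4)$ in $(x_1,x_2)$ and $(y_1,y_2)$. For even $\gamma$ it has no zeros on $\HH\times\HH$,
so it is a monomial in the $x_a$ and $y_b$. For odd $\gamma$, two roots of the Enriques
lattice force a zero of order $4$ along a curve of bidegree $(1,1)$, and this uses up the
whole degree. Theorem~\ref{thm:main} then reduces to the factorization of a binary sextic.
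Its constant is $256^{-12}$, where $256$ is the coefficient in the classical expression of
$j$ by the modular $\lambda$-function.

Part (1) of Theorem~\ref{thm:explicit} was obtained in \cite[Cor.~7.6]{KMY18} from the
resultant formula, and is proved again here. Part (2) appears to be new; such a formula is
asked for in \cite[Sect.~8.3, Problem~3]{KMY}. Several of our steps have precedents. The
automorphy for $\Gamma(2)\times\Gamma(2)$, the behavior of roots according to parity, and
the device of fixing $\KK\oplus\EE_8(2)$ while varying its overlattice are in
\cite[Sects.~3.3, 3.4, 6.1]{KMY}. The limit at a cusp of level one is in
\cite[Lemma~7.1]{KMY18}. We prove what we need of these. The matrix model of $\KK$ is
standard; see for instance Yang--Yin--Yu \cite[Sect.~3]{YYY}.

Sect.~\ref{sec:prelim} lists the facts that we quote about $\EE_8$, $\Phi$ and theta
constants. Sect.~\ref{sec:Kummer} recalls the definition of $\Phi_\gamma$ and shows that
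$\Phi_\gamma^2$ is a polynomial. The two parts of Theorem~\ref{thm:explicit} are proved in
Sects.~\ref{sec:even} and~\ref{sec:odd}, and Theorem~\ref{thm:main} in
Sect.~\ref{sec:proof}. Sect.~\ref{sec:lambda} returns to the problems posed in \cite{KMY}.

\section{The Borcherds $\Phi$-function and theta constants}
\label{sec:prelim}

\subsection{Lattices}
We write $r^2=\langle r,r\rangle$ for the norm of a vector in a lattice $L$, and $L(2)$ for
$L$ with its form doubled. A \emph{root} is a vector of norm $-2$. A primitive isotropic
vector $v$ has \emph{level} $\ell$ if $\langle v,L\rangle=\ell\ZZ$. As usual, $\UU$ and
$\EE_8$ are the even unimodular lattices of signatures $(1,1)$ and $(0,8)$. The following is
classical (see \cite{CS}).
\begin{itemize}
\item[(E)] Every non-zero class of $\EE_8/2\EE_8$ contains a vector of norm $-2$ or $-4$,
and $O(\EE_8)$ is transitive on the vectors of each of these two norms.
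\end{itemize}

\subsection{The Borcherds $\Phi$-function}
Put $\LAM=\UU(2)\oplus\UU\oplus\EE_8(2)$. Fix one of the two connected components of
\[
\{Z\in\LAM\otimes\CC \mid Z^2=0,\ \langle Z,\overline Z\rangle>0\}
\]
and call it $\widetilde\Omega$. It is the cone over the period domain. Its stabilizer in
$O(\LAM)$ is denoted by $O^+(\LAM)$.

For $\ell\in\{1,2\}$, write $\LAM=\UU(\ell)\oplus\MM_\ell$, and let
$\mathbf e_\ell,\mathbf f_\ell$ be the standard isotropic basis of $\UU(\ell)$, so that
$\langle\mathbf e_\ell,\mathbf f_\ell\rangle=\ell$. For one component $\mathcal C_\ell$ of
the positive cone of the Lorentzian lattice $\MM_\ell$, the map
\[
s_\ell(u)=-(u^2/2)\,\mathbf e_\ell+\mathbf f_\ell/\ell+(-1)^{2/\ell}u
\]
identifies $\MM_\ell\otimes\RR+i\,\mathcal C_\ell$ with
$\{Z\in\widetilde\Omega\mid\langle Z,\mathbf e_\ell\rangle=1\}$.

The Borcherds $\Phi$-function is a holomorphic function on $\widetilde\Omega$
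(\cite{B96}, \cite[Ex.~13.7]{B98}; see \cite[Sect.~2.2]{KMY18} for the present
conventions). We use only three of its properties.
\begin{itemize}
\item[(B1)] $\Phi(tZ)=t^{-4}\Phi(Z)$ for $t\in\CC^\times$, and $\Phi(hZ)^2=\Phi(Z)^2$ for
$h\in O^+(\LAM)$.
\item[(B2)] $\Phi(Z)=0$ if and only if $Z$ is orthogonal to a root of $\LAM$.
\item[(B3)] On $\MM_\ell\otimes\RR+i\,\mathcal C_\ell$ there is an absolutely convergent
Fourier expansion
\[
\Phi(s_\ell(u))=\sum_{\mu}c_\ell(\mu)\,e^{2\pi i\langle\mu,u\rangle}
\]
in which every $\mu$ lies in the closure of $\mathcal C_\ell$. Moreover $c_1(0)=1$.
\end{itemize}
For the triviality of the character of $\Phi^2$ in (B1), see \cite[Lemma~2.1]{KMY18}. In
(B3), the condition on $\mu$ is the Koecher principle, and $c_1(0)=1$ is the normalization
of $\Phi$.

\subsection{Theta constants}
Set
\[
\theta_2=\sum_{n\in\ZZ}e^{\pi i(n+1/2)^2\tau},\qquad
\theta_3=\sum_{n\in\ZZ}e^{\pi in^2\tau},\qquad
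\theta_4=\sum_{n\in\ZZ}(-1)^ne^{\pi in^2\tau},
\]
and define $x_1,x_2,x_3$ as in Sect.~\ref{sec:intro}. Let $\Gamma(2)$ be the kernel of the
surjection $\SL_2(\ZZ)\to\SL_2(\FF_2)$. The following facts are classical
(see \cite[Ch.~7]{Rankin}).
\begin{itemize}
\item[(T1)] We have $x_1+x_2+x_3=0$, and $(x_1,x_2)\to(0,1)$ as $\Ima\tau\to\infty$. The
modular forms of weight $8$ for $\Gamma(2)$ are the quartic forms in $x_1,x_2$.
\item[(T2)] The $x_a$ have no zeros on $\HH$. The function $\lambda=-x_1/x_3$ is a covering
map from $\HH$ onto $\CC\smallsetminus\{0,1\}$, and
\[
j=2^8\,\frac{(1-\lambda+\lambda^2)^3}{\lambda^2(1-\lambda)^2}
=2^8\,\frac{(x_1^2+x_1x_2+x_2^2)^3}{(x_1x_2x_3)^2}.
\]
\item[(T3)] The substitutions $\tau\mapsto\tau+1$ and $\tau\mapsto-1/\tau$ send
$(x_1,x_2,x_3)$ to $-(x_1,x_3,x_2)$ and $-\tau^2(x_2,x_1,x_3)$, respectively.
\end{itemize}
For $g\in\SL_2(\ZZ)$, put $J(g,\tau)=g_{21}\tau+g_{22}$, and let $g$ permute $\{1,2,3\}$ by
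the rule $g\eps_a=\eps_{g(a)}$. If $\operatorname{sgn}(g)$ is the sign of this permutation,
then
\begin{equation}
\label{eq:theta}
x_{g(a)}(g\tau)=\operatorname{sgn}(g)\,J(g,\tau)^2\,x_a(\tau),
\end{equation}
because (T3) is this statement for two generators of $\SL_2(\ZZ)$.

We also use $(x_1:x_2)$ and $(y_1:y_2)$ as coordinates on $\PP^1\times\PP^1$, with
$x_3=-x_1-x_2$ and $y_3=-y_1-y_2$. By (T2), the resulting map
\[
\varPi\colon\HH\times\HH\to\PP^1\times\PP^1
\]
is a local isomorphism onto the complement of the six lines $x_a=0$, $y_b=0$.

\section{Kummer surfaces of product type and the functions $\Phi_\gamma$}
\label{sec:Kummer}

The first two subsections restate the definitions of \cite[Sects.~3.1, 3.2]{KMY} in terms
of matrices.

\subsection{Periods}
Write $[dz]=\tau\xi_1+\xi_2$, where $\xi_1,\xi_2$ is the basis of $H^1(E_\tau,\ZZ)$ dual to
$\tau,1$. Define $\xi_1',\xi_2'$ likewise for $E_{\tau'}$. The lattice $\KK$ is the image
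of $H^1(E_\tau,\ZZ)\otimes H^1(E_{\tau'},\ZZ)$ in the second cohomology of the Kummer
surface. Identifying the image of $\sum m_{ik}\,\xi_i\otimes\xi_k'$ with the matrix
$m=(m_{ik})$, we get
\[
\KK=M_2(\ZZ),\qquad\langle m,m\rangle=-4\det m,\qquad\KK^\vee=\tfrac12\KK.
\]
(In the notation of \cite{KMY}, $m$ is
$m_{11}\Gamma_{34}^\vee+m_{12}\Gamma_{23}^\vee-m_{21}\Gamma_{14}^\vee+m_{22}\Gamma_{12}^\vee$.)
Put
\[
\omega(\tau,\tau')=\frac12\begin{pmatrix}\tau\\1\end{pmatrix}\begin{pmatrix}\tau'&1\end{pmatrix}
=\frac12\begin{pmatrix}\tau\tau'&\tau\\ \tau'&1\end{pmatrix},
\qquad
\mathbf v=\begin{pmatrix}-1&0\\0&0\end{pmatrix}.
\]
The vector $\omega$ spans the line of holomorphic $2$-forms. We have
$\langle m,\mathbf v\rangle=2m_{22}$, and in particular $\langle\omega,\mathbf v\rangle=1$.

\subsection{The involutions and their parity}
Take $(\tau,\tau')$ very general, and consider a fixed-point-free involution of
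$\Km(E_\tau\times E_{\tau'})$. Its anti-invariant lattice is isometric to $\LAM$ and
contains $\KK$ primitively, with orthogonal complement isometric to $\EE=\EE_8(2)$
\cite[proof of Prop.~4.3]{Ohashi}. Comparison of discriminants shows that $\KK\oplus\EE$ has
index $2$ in it. So the anti-invariant lattice has the form
\begin{equation}
\label{eq:glue}
\LAM_\gamma=(\KK\oplus\EE)\ \cup\
\{(m/2,e)\mid m\equiv\gamma\bmod2,\ e\in\delta+\EE\},
\end{equation}
where $0\ne\gamma\in M_2(\FF_2)\cong\KK^\vee/\KK$ and
$\delta\in\frac12\EE\smallsetminus\EE$. The element $\gamma$ is the label of the involution
in the classification of \cite{Mukai}, \cite{Ohashi}. Its parity is by definition that of
$\langle m/2,m/2\rangle=-\det m$.

By (E), we can choose $\delta$ of norm $-1$ or $-2$. Since $\LAM_\gamma$ is an even lattice,
$\delta^2=-1$ for odd $\gamma$ and $\delta^2=-2$ for even $\gamma$. By (E) again, we can
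identify the orthogonal complements with $\EE$ in such a way that
\emph{$\delta$ depends only on the parity of $\gamma$}. We do so from now on.

Let $\ell$ be the level of $\mathbf v$ in $\LAM_\gamma$. By \eqref{eq:glue}, $\ell=1$ if
$\gamma_{22}=1$, and $\ell=2$ otherwise. A normalized marking in the sense of \cite{KMY}
restricts to an isometry
\[
\alpha_\gamma\colon\LAM_\gamma\to\LAM
\quad\text{with}\quad
\alpha_\gamma(\mathbf v)=\mathbf e_\ell,\quad
\alpha_\gamma(\omega(\tau,\tau'))\in\widetilde\Omega.
\]
Our arguments apply to any such isometry. It is kept fixed as $(\tau,\tau')$ varies, and
the last condition then holds on all of $\HH\times\HH$ by connectedness. Since
$\langle\omega,\mathbf v\rangle=1$, we have $\alpha_\gamma(\omega)=s_\ell(\varphi_\gamma)$
for a unique map $\varphi_\gamma\colon\HH\times\HH\to\MM_\ell\otimes\RR+i\,\mathcal C_\ell$.
This is the period map, and by definition
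\[
\Phi_\gamma(\tau,\tau')=\Phi\bigl(s_\ell(\varphi_\gamma(\tau,\tau'))\bigr)
=\Phi\bigl(\alpha_\gamma(\omega(\tau,\tau'))\bigr).
\]

\subsection{Automorphy of $\Phi_\gamma^2$}

\begin{lemma}
\label{lem:auto}
Let $g,g'\in\SL_2(\ZZ)$ and $\gamma'=g\,\gamma\,\tp g'$. Then
\[
\Phi_{\gamma'}(g\tau,g'\tau')^2=J(g,\tau)^8J(g',\tau')^8\,\Phi_\gamma(\tau,\tau')^2.
\]
\end{lemma}

\begin{proof}
Since $\gamma$ and $\gamma'$ have the same parity, $h(m,e)=(g\,m\,\tp g',e)$ defines an
isometry from $\LAM_\gamma$ onto $\LAM_{\gamma'}$. It satisfies
\[
h(\omega(\tau,\tau'))=J(g,\tau)J(g',\tau')\,\omega(g\tau,g'\tau').
\]
Hence $\alpha_{\gamma'}h\alpha_\gamma^{-1}$ maps the point
$\alpha_\gamma(\omega(\tau,\tau'))$ of $\widetilde\Omega$ into $\widetilde\Omega$, and so
belongs to $O^+(\LAM)$. Applying (B1) at this point gives the formula.
\end{proof}

\begin{lemma}
\label{lem:cusp}
For every $t_0>0$, the function $\Phi_\gamma$ is bounded on the set where $\Ima\tau\ge t_0$
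and $\Ima\tau'\ge t_0$. If $\gamma_{22}=1$, then $\Phi_\gamma(it,it)\to1$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Up to sign, $\varphi_\gamma$ is the $\MM_\ell$-component of $\alpha_\gamma(\omega)$. The
coefficient of $\tau\tau'$ in $\alpha_\gamma(\omega)$ is $-\mathbf e_\ell/2$, which has no
such component. Therefore $\varphi_\gamma=u_0+\tau u_1+\tau'u_2$ with real vectors
$u_0,u_1,u_2$, and $t_1u_1+t_2u_2\in\mathcal C_\ell$ for all $t_1,t_2>0$. A non-zero $\mu$ in
the closure of $\mathcal C_\ell$ pairs positively with $\mathcal C_\ell$. So
$\langle\mu,u_1\rangle$ and $\langle\mu,u_2\rangle$ are non-negative and not both zero. At
$u=\varphi_\gamma(\tau,\tau')$, the term of index $\mu$ in (B3) has absolute value
\[
|c_\ell(\mu)|\exp\bigl(-2\pi\langle\mu,u_1\rangle\Ima\tau-2\pi\langle\mu,u_2\rangle\Ima\tau'\bigr).
\]
On the given set, the series is thus dominated by the series at $(it_0,it_0)$. This proves
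boundedness. Dominated convergence gives $\Phi_\gamma(it,it)\to c_\ell(0)$. If
$\gamma_{22}=1$, then $\ell=1$ and this limit is $1$.
\end{proof}

\begin{proposition}
\label{prop:poly}
There is a unique bihomogeneous polynomial $P_\gamma$ of bidegree $(4,4)$ such that
$\Phi_\gamma^2=P_\gamma(x_1,x_2;y_1,y_2)$. If $\gamma_{22}=1$, then $P_\gamma(0,1;0,1)=1$.
\end{proposition}

\begin{proof}
Fix $\tau'$. For $g\in\SL_2(\ZZ)$, Lemma~\ref{lem:auto} gives
\[
J(g,\tau)^{-8}\,\Phi_\gamma(g\tau,\tau')^2=\Phi_{g^{-1}\gamma}(\tau,\tau')^2.
\]
The right-hand side equals $\Phi_\gamma(\tau,\tau')^2$ when $g\in\Gamma(2)$. For every $g$
it is bounded as $\Ima\tau\to\infty$, by Lemma~\ref{lem:cusp}. So $\Phi_\gamma^2$ is a
modular form of weight $8$ for $\Gamma(2)$ in $\tau$, and in the same way in $\tau'$. By
(T1),
\[
\Phi_\gamma(\tau,\tau')^2=\sum_{k=0}^4f_k(\tau')\,x_1^kx_2^{4-k}.
\]
Evaluate at five points $\tau_n$ with distinct ratios $x_1/x_2$ and solve the Vandermonde
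system. Each $f_k$ becomes a linear combination of the functions
$\Phi_\gamma(\tau_n,\cdot)^2$, so it is a quartic form in $y_1,y_2$. Uniqueness holds
because $\varPi$ has dense image. The last assertion follows from Lemma~\ref{lem:cusp} and
(T1).
\end{proof}

\section{Involutions of even type}
\label{sec:even}

\begin{lemma}
\label{lem:even}
If $\gamma$ is even, then $\Phi_\gamma$ has no zeros on $\HH\times\HH$.
\end{lemma}

\begin{proof}
Otherwise, by (B2), some root $r=(m/2,e)$ of $\LAM_\gamma$ is orthogonal to some
$\omega=\omega(\tau,\tau')$. All norms in $\KK\oplus\EE$ are divisible by $4$, so $r$ lies
in the second set in \eqref{eq:glue}. Thus $m\neq0$, $e\ne0$, and $\det m$ is even. Now
$\KK$ has signature $(2,2)$, and $m$ is orthogonal to the positive-definite plane spanned by
$\Rea\omega$ and $\Ima\omega$. So the even integer $\langle m/2,m/2\rangle=-\det m$ is
negative. Since $e^2<0$, we get $r^2<-2$, a contradiction.
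\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit} (1)]
First let $\gamma=\eps_3\tp\eps_3=\smat1111$. By Lemma~\ref{lem:even}, $P_\gamma$ has no
zeros on the image of $\varPi$. Its zero set therefore lies in the six lines $x_a=0$,
$y_b=0$, so $P_\gamma$ is a constant times a product of the linear forms $x_a$, $y_b$.

Since $P_\gamma(0,1;0,1)=1$, neither $x_1$ nor $y_1$ occurs in this product. The pair
$g=g'=\smat0{-1}10$ fixes $\gamma$. By Lemma~\ref{lem:auto} and (T3), it follows that
\[
P_\gamma(x_2,x_1;y_2,y_1)=P_\gamma(x_1,x_2;y_1,y_2),
\]
so neither $x_2$ nor $y_2$ occurs. The bidegree and the value at $(0,1;0,1)$ now give
$P_\gamma=(x_3y_3)^4$.

For general $a,b$, choose $g,g'$ with $g(3)=a$ and $g'(3)=b$. Then
$\gamma'=g\,\gamma\,\tp g'$ equals $\eps_a\tp\eps_b$. Lemma~\ref{lem:auto} and
\eqref{eq:theta} give $\Phi_{\gamma'}^2=(x_ay_b)^4$.
\end{proof}

\section{Involutions of odd type}
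\label{sec:odd}

Let $I$ be the identity matrix. We use the same letter for its class modulo $2$, which is
odd.

\begin{lemma}
\label{lem:odd}
The function $\Phi_I$ vanishes to order at least $2$ along the curve $\tau'=-1/\tau$.
\end{lemma}

\begin{proof}
The vectors $I/2$ and $\delta$ both have norm $-1$, and $-\delta\in\delta+\EE$. Hence
$r_\pm=\alpha_I(I/2,\pm\delta)$ are two orthogonal roots of $\LAM$. Put
$L_\pm(Z)=\langle Z,r_\pm\rangle$. At a point $Z\in\widetilde\Omega$ where both forms vanish,
the tangent space $Z^\perp$ contains $r_+$ and $r_-$. So $L_+$ and $L_-$ are part of a system
of local coordinates there. By (B2), $\Phi$ vanishes on $L_+=0$ and on $L_-=0$, and is
therefore locally divisible by $L_+L_-$. The lemma follows, because
\[
L_\pm\bigl(\alpha_I(\omega(\tau,\tau'))\bigr)=\langle\omega(\tau,\tau'),I/2\rangle
=-\tfrac12(\tau\tau'+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:explicit} (2)]
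By (T3), the local isomorphism $\varPi$ maps the curve $\tau'=-1/\tau$ onto an open subset of
the smooth irreducible curve $x_1y_1-x_2y_2=0$. By Lemma~\ref{lem:odd}, $P_I$ is then
divisible by $(x_1y_1-x_2y_2)^4$. Both polynomials have bidegree $(4,4)$, and both take the
value $1$ at $(0,1;0,1)$. Hence
\[
P_I=(x_1y_1-x_2y_2)^4.
\]

For general $a\ne b$, choose $g'$ with $g'(1)=a$ and $g'(2)=b$. Then $\gamma=I\,\tp g'$ has
rows $\tp\eps_a$ and $\tp\eps_b$. Lemma~\ref{lem:auto} with $g=I$ and \eqref{eq:theta} give
$\Phi_\gamma^2=(x_1y_a-x_2y_b)^4$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}
\label{sec:proof}

For a triple $x=(x_1,x_2,x_3)$ with sum zero, consider the symmetric functions
\[
Q(x)=\tfrac12(x_1^2+x_2^2+x_3^2)=x_1^2+x_1x_2+x_2^2,\qquad N(x)=x_1x_2x_3.
\]
Put $R(x,y)=\prod_{a\ne b}(x_1y_a-x_2y_b)$, the product being over the six ordered pairs. We
claim that
\begin{equation}
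\label{eq:sextic}
Q(x)^3N(y)^2-Q(y)^3N(x)^2=R(x,y).
\end{equation}
Fix a general $y$, and view both sides as binary sextics in $(x_1,x_2)$. Both vanish when $x$
is a permutation of $y$, which gives six distinct points of $\PP^1$. Both take the value
$N(y)^2$ at $(x_1,x_2)=(1,0)$. This proves \eqref{eq:sextic}.

By (T2), $j(\tau)=2^8Q(x)^3/N(x)^2$. So \eqref{eq:sextic} says that
\[
2^{-8}\left(j(\tau)-j(\tau')\right)=\frac{R(x,y)}{N(x)^2N(y)^2}.
\]
On the other hand, Theorem~\ref{thm:explicit} gives
\[
\prod_{\gamma\,\mathrm{odd}}\Phi_\gamma^2=R(x,y)^4,\qquad
\prod_{\gamma\,\mathrm{even}}\Phi_\gamma^2=N(x)^{12}N(y)^{12},
\]
and the second product has no zeros on $\HH\times\HH$. Therefore
\[
\frac{\prod_{\gamma\,\mathrm{odd}}\Phi_\gamma^6}{\prod_{\gamma\,\mathrm{even}}\Phi_\gamma^4}
=\left(\frac{R(x,y)}{N(x)^2N(y)^2}\right)^{12}
=2^{-96}\left(j(\tau)-j(\tau')\right)^{12},
\]
which is Theorem~\ref{thm:main}. \qed

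\begin{remark}
The two odd elements with $\gamma_{22}=0$ provide a check on the normalizations. Since
$x_1=16e^{\pi i\tau}+\cdots$, Theorem~\ref{thm:explicit} shows that their functions
$\Phi_\gamma$ have leading terms $2^8(e^{\pi i\tau}\mp e^{\pi i\tau'})^2$, up to sign. These
agree with the terms found in \cite[Sect.~6.3]{KMY} from the infinite product at the cusp of
level two, which we have not used.
\end{remark}

\section{The difference of the $\lambda$-functions}
\label{sec:lambda}

Yang--Yin--Yu \cite{YYY} proved that $\lambda(\tau)-\lambda(\tau')$ is a Borcherds product.
Problem~1 of \cite[Sect.~8.3]{KMY} ends by asking whether this difference is related to the
odd involutions, and whether $\Phi_\gamma^2/\Phi_{\gamma'}^2$, for $\gamma$ odd and $\gamma'$
even, can be written in terms of $\lambda$. Since $(x_1:x_2:x_3)=(\lambda:1-\lambda:-1)$,
Theorem~\ref{thm:explicit} gives all these ratios. For example, with $\gamma=\smat0110$ and
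$\gamma'=\smat1111$,
\[
\frac{\Phi_\gamma(\tau,\tau')^2}{\Phi_{\gamma'}(\tau,\tau')^2}
=\left(\frac{x_1y_2-x_2y_1}{x_3y_3}\right)^4=\left(\lambda(\tau)-\lambda(\tau')\right)^4.
\]

Problem~2 there asks for a non-geometric computation of the $\Phi_\gamma$, and suggests the
formulas of Schofer \cite{Schofer} or Ma \cite{Ma} for Borcherds products. The computation
above uses geometry only to define $\Phi_\gamma$, and needs neither formula. The part of
Problem~1 on Jacobian Kummer surfaces is not treated here.

\end{document}
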